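\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}{\overline{\mu}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}
\newcommand{\proof}{\noindent\textsc{Proof.} }
\newcommand{\proofof}[1]{\noindent\textsc{Proof of #1.} }

\begin{document}

\title{\textbf{Global-local mixing for one-dimensional maps with
indifferent fixed points of arbitrary type}}
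\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global-local mixing, with no additional hypothesis, for the two
classes of intermittent maps studied by Bonanno, Giulietti and Lenci:
expanding full-branched maps of the unit interval with an indifferent
fixed point at $0$, and Lebesgue-preserving maps of the half-line with an
indifferent fixed point at $+\infty$. Earlier theorems needed either
monotonicity conditions on the branches or a power law for the return
times. Our result extends to non-Markov maps with several indifferent
fixed points. For all these systems we also determine exactly which
bounded observables decorrelate from the integrable ones. An example shows
that global-local mixing can fail if the fixed point is repelling only in
the topological sense.
\end{abstract}

\section{Introduction}

An expanding interval map with a sufficiently flat indifferent fixed point
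preserves an infinite absolutely continuous measure $\mu$ \cite{t80,t83}.
Every absolutely continuous probability is then driven towards the fixed
point, and the classical definition of mixing loses its meaning.

Lenci \cite{l} proposed to test the evolution of densities against
\emph{global observables}. If the fixed point is $0$, these are the
functions $F\in L^\infty(\mu)$ having an \emph{infinite-volume average}
\begin{equation}\label{avg}
  \avg(F):=\lim_{a\to0^+}\frac1{\mu([a,1))}\int_a^1F\,d\mu .
\end{equation}
A map $T$ is \emph{global-local mixing}, or \textbf{(GLM2)}, if every
global observable $F$ satisfies
\begin{equation}\label{glm}
  \lim_{n\to\infty}\mu((F\circ T^n)g)=\avg(F)\,\mu(g)
  \qquad\text{for all }g\in L^1(\mu).
\end{equation}

Bonanno, Giulietti and Lenci \cite{bgl} considered two natural classes of
maps, one on the interval and one on the half-line. They proved
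(\ref{glm}) on subclasses whose transfer operator preserves a cone of
monotonic functions. Bonanno and Lenci \cite{bl} extended the method to
the classical Pomeau--Manneville maps, still under a monotonicity
condition on the branches. Canestrari and Lenci \cite{cl} dropped that
condition for a smaller space of observables. The most general theorem we
know is due to Coates and Melbourne \cite{cm}. It allows non-Markov maps
and several fixed points, but requires the tail of the return time from
each fixed point to be asymptotic to a multiple of $n^{-\alpha}$, with a
common $\alpha\in(0,1]$. Its proof uses the pointwise asymptotics of the
transfer operator found in \cite{mt,g}, which depend on regular variation.

In this paper we prove that \emph{all} the maps in the two classes of
\cite{bgl} are global-local mixing. The return times may have slowly
varying or oscillating tails, and on the interval even the convexity of
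the indifferent branch can be dropped. We also treat non-Markov maps with
several fixed points, possibly of different orders. All of this follows
from a necessary and sufficient condition for a bounded function to
satisfy (\ref{glm}). We give no rates of convergence, and we do not
consider the higher-dimensional examples of \cite{cm}.

The proof uses no pointwise asymptotics. We show that the density at time
$n$ hardly changes, in $L^1$, during the next $o(n)$ iterations. As in
Schmidt's Tauberian theorem \cite{h}, it is then enough to prove
(\ref{glm}) in the Ces\`aro sense. The slow change of the density has two
possible causes. If the orbit has returned many times to the expanding
region, a delay can be disguised as one more excursion. If it has not,
it is likely to be in one very long excursion, where a delay is barely
visible.

Section \ref{sec-setup} describes the maps and states the results, and
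Section \ref{sec-appl} draws some limit theorems from them. Section
\ref{sec-first} contains the estimates on returns that are used in Section
\ref{sec-crit} to prove the general criterion. In Section \ref{sec-glm} we
apply the criterion to our maps. Appendix \ref{app-tech} proves two
technical lemmas and Appendix \ref{app-ex} constructs two counterexamples.

\section{Setup and results}\label{sec-setup}

We write $|A|$ for the Lebesgue measure of $A$, neglect null sets, and let
$\N$ include $0$. The letter $C$ denotes positive constants that may
change from line to line.

\subsection{Maps of the unit interval}

Let $0=a_0<a_1<\cdots$ be a finite or infinite sequence, with $a_1<1$,
such that the intervals $I_j:=(a_j,a_{j+1})$ partition $(0,1)$. The
standing assumptions of \cite{bgl} on $T:(0,1)\to(0,1)$ are:
\begin{itemize}
\item[(A1)] $T|_{I_j}$ extends to a $C^2$ bijection
  $\tau_j:[a_j,a_{j+1}]\to[0,1]$.
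\item[(A2)] $|\tau_j'|\ge\Lambda>1$ for all $j\ge1$.
\item[(A3)] $|\tau_j''|/|\tau_j'|^2\le K$ for all $j\ge0$.
\item[(A4)] $\tau_0$ is convex, $\tau_0(0)=0$, $\tau_0'(0)=1$, and
  $\tau_0'>1$ on $(0,a_1]$.
\end{itemize}
We only need a weaker form of the last one:
\begin{itemize}
\item[(A4$'$)] $\tau_0(0)=0$, $\tau_0'(0)=1$, $\tau_0'\ge1$, and
  $\tau_0(x)>x$ for $x>0$.
\end{itemize}

\begin{theorem}\label{thm-ui}
A map satisfying {\rm(A1)--(A3)} and {\rm(A4$'$)} is conservative and
exact, preserves an infinite measure $\mu$ equivalent to the Lebesgue
measure, and is {\bf(GLM2)}. In particular, {\rm(A1)--(A4)} imply
{\bf(GLM2)}.
\end{theorem}

This removes the hypotheses (A5)--(A8) from \cite[Thm.~2.6]{bgl}, together
with the restriction to two branches. For example, with $a_1=1/2$ and a
suitable $\kappa>0$, the indifferent branch may be $x+\kappa e^{-1/x}$ or
$x+\kappa x^3(1+\frac1{10}\sin\log x)$. In neither case is the tail of the
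return time asymptotic to a power.

\subsection{Maps of the half-line}

Now let $a_1>a_2>\cdots$ be such that $I_0:=(a_1,+\infty)$ and the
intervals $I_j:=(a_{j+1},a_j)$, $j\ge1$, partition $\R^+$, with $a_1>0$.
The standing assumptions of \cite{bgl} on $T:\R^+\to\R^+$ are:
\begin{itemize}
\item[(B1)] $\tau_j:=T|_{I_j}$ is a bijection onto $\R^+$, of class $C^2$
  up to the endpoint that is sent to $0$.
\item[(B2)] $|\tau_j'|\ge\Lambda>1$ for all $j\ge1$.
\item[(B3)] $|\tau_j''|/|\tau_j'|^2\le K$ for all $j\ge0$.
\item[(B4)] $x-\tau_0(x)$ is positive, convex and vanishes at $+\infty$,
  and its second derivative is decreasing.
\item[(B5)] $T$ preserves the Lebesgue measure.
\end{itemize}
Such maps are conservative and exact \cite[Thm.~2.9]{bgl}. Here $\mu$ is a
multiple of the Lebesgue measure and
$\avg(F):=\lim_{a\to+\infty}a^{-1}\int_0^aF\,dx$.

\begin{theorem}\label{thm-rp}
A map satisfying {\rm(B1)--(B5)} is {\bf(GLM2)}.
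\end{theorem}

In \cite[Thm.~2.13]{bgl} the branches $\tau_j$, $j\ge1$, also had to be
increasing and convex.

\subsection{Non-Markov maps and several fixed points}

Let $\{I_j\}$ be any finite or countable partition of $(0,1)$ into open
intervals, and let $T:(0,1)\to(0,1)$ satisfy the following.
\begin{itemize}
\item[(N1)] $T|_{I_j}$ is $C^2$ and strictly monotonic, with
  $|T''|\le K|T'|^2$.
\item[(N2)] The family $\{TI_j\}$ is finite.
\item[(N3)] There are $q\ge1$ elements $Z_1,\dots,Z_q$ of the partition,
  called \emph{cusps}, on which $T'\ge1$. The extension of $T|_{Z_i}$ to
  $\overline{Z_i}$ has a single fixed point $\xi_i$, which is an endpoint
  of $Z_i$, and has derivative $1$ there. If $J$ is the complement of
  $\bigcup_iZ_i$, then $TZ_i\setminus Z_i\subset J$ and
  $|T'|\ge\Lambda>1$ on $J$.
\item[(N4)] $T$ is conservative and exact for the Lebesgue measure.
\end{itemize}
After a refinement of the partition, this class contains the topologically
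mixing AFN maps of Zweim\"uller \cite{z} that have an indifferent fixed
point. We will see that $T$ preserves an infinite measure $\mu$,
equivalent to the Lebesgue measure, with $\mu(J)=1$. Put
\[
  H(x):=\min\{k\ge0: T^kx\in J\},\qquad X_M:=\{H\le M\},\qquad
  B^i_k:=Z_i\cap\{H=k\}.
\]
Following \cite{cm}, we call $F\in L^\infty$ global if
$\avg(F):=\lim_M\mu(F1_{X_M})/\mu(X_M)$ exists. We say that $F$ \emph{has
an average on} $Z_i$ if the same limit exists with $Z_i\cap X_M$ in place
of $X_M$.

\begin{theorem}\label{thm-n}
Assume {\rm(N1)--(N4)}.
\begin{itemize}
\item[(a)] Every global observable with an average on each cusp satisfies
  {\rm(\ref{glm})}.
\item[(b)] If $|B^i_k|/\sum_j|B^j_k|$ converges for each $i$, as
  $k\to\infty$, then $T$ is {\bf(GLM2)}.
\end{itemize}
\end{theorem}

The hypothesis of \emph{(b)} is void for $q=1$. It also holds when
$|Tx-x|\sim\kappa_i|x-\xi_i|^{1+p_i}$ near $\xi_i$, for arbitrary
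$p_i\ge1$, since $|B_k^i|$ is then asymptotic to a multiple of
$k^{-1-1/p_i}$. The AFN examples of \cite{cm} have $p_1=\dots=p_q$.

Neither this hypothesis nor the inequality $\tau_0'\ge1$ in (A4$'$) can
simply be deleted.

\begin{proposition}\label{prop-ex}
(a) For every $\eta>0$ there is a map with two $C^\infty$ branches that
satisfies {\rm(A1)--(A3)}, and {\rm(A4$'$)} with $\tau_0'\ge1-\eta$ in
place of $\tau_0'\ge1$, but is not {\bf(GLM2)}. It is conservative and
exact, and its invariant measure is infinite.

(b) There is a map satisfying {\rm(N1)--(N4)}, with $q=2$, that is not
{\bf(GLM2)}.
\end{proposition}

\subsection{A criterion for decorrelation}

Let $T$ be any conservative exact map preserving an infinite
$\sigma$-finite measure $\mu$. Its transfer operator $P$ is defined by
$\mu((F\circ T)g)=\mu(F\,Pg)$. Fix a set $J$ with $\mu(J)=1$. Let
$\sigma:J\to\Z^+$ be the first return time, $\sigma_k$ the $k$-th return
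time and $T_J$ the first return map. Functions on $J$ are extended by
zero. We set
\begin{gather*}
  f_s:=\mu(\sigma=s),\qquad r_m:=\mu(\sigma>m),\qquad
  R_sv:=P^s(v1_{\{\sigma=s\}}),\\
  w_m:=P^m1_{\{\sigma>m\}},\qquad W_M:=\sum_{m<M}w_m,\qquad
  L_M:=\mu(W_M)=\sum_{m<M}r_m .
\end{gather*}
Thus $w_m$ is the density of the points that were last in $J$ exactly $m$
steps ago. It is classical that $W_M\nearrow1$, so $L_M\to\infty$
\cite{a}. We make three assumptions.
\begin{itemize}
\item[(C1)] There is a Banach space $(\B,\|\cdot\|)$ of real functions on
  $J$, with $1_J\in\B$ and $\|v\|_\infty\le\|v\|$, whose unit ball is
  relatively compact in $L^1$. For some $k_0\ge1$ and all $v\in\B$,
  \[
    \|R_sv\|\le Cf_s\|v\|,\qquad
    \sum_s\|P^s(v1_{\{\sigma_{k_0}=s\}})\|\le\tfrac12\|v\|+C\|v\|_1 .
  \]
\item[(C2)] There is $s_0\ge1$ such that $f_t\le Cf_s$ whenever
  $t\ge s\ge s_0$.
\item[(C3)] $\sup_{d\ge0}\|(w_{m+d}-w_m)^+\|_1=o(r_m)$, as $m\to\infty$.
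\end{itemize}

\begin{theorem}\label{thm-crit}
Assume {\rm(C1)--(C3)}.
\begin{itemize}
\item[(a)] $\|P^{n+d}1_J-P^n1_J\|_1\to0$ as $n/d\to\infty$, where
  $n,d\in\Z^+$.
\item[(b)] For $F\in L^\infty$ and $c\in\mathbb{C}$, one has
  $\mu((F\circ T^n)g)\to c\,\mu(g)$ for all $g\in L^1$ if and only if
  \begin{equation}\label{crit}
    \lim_{M\to\infty}\frac{\mu(FW_M)}{\mu(W_M)}=c .
  \end{equation}
\end{itemize}
\end{theorem}

\begin{proposition}\label{prop-ver}
The maps of Theorems \ref{thm-ui}, \ref{thm-rp} and \ref{thm-n} satisfy
{\rm(C1)--(C3)}. In the first two cases $J$ is the complement of $I_0$.
\end{proposition}

For all these maps, then, (\ref{crit}) describes the largest space of
bounded observables for which global-local mixing holds.

\section{Applications}\label{sec-appl}

The limit theorem \cite[Prop.~3.6]{bgl} uses the extra hypotheses of that
paper only through \textbf{(GLM2)}, so it now holds under (A1)--(A4) or
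(B1)--(B5). We add two further consequences.

\begin{corollary}
Assume {\rm(N1)--(N4)} and let $\nu$ be an absolutely continuous
probability.
\begin{itemize}
\item[(a)] $\nu(e^{i\theta H\circ T^n})\to0$ for all
  $\theta\in\R\setminus2\pi\Z$. Hence $H\circ T^n$ equidistributes modulo
  every positive integer.
\item[(b)] $\nu(T^{-n}Z_j)\to c$ if and only if
  $\mu(Z_j\cap X_M)/\mu(X_M)\to c$.
\end{itemize}
\end{corollary}

\proof By (\ref{cells}) below, $\mu(B_k^j)$ decreases in $k$. So the sums
$\sum_{k\le M}e^{i\theta k}\mu(B_k^j)$ are bounded, $e^{i\theta H}$ has
average zero on each cusp, and Theorem \ref{thm-n}\emph{(a)} applies. For
\emph{(b)}, apply Theorem \ref{thm-crit}\emph{(b)} to $1_{Z_j}$ and use
(\ref{mass}). By (\ref{lin}), convergence for one $\nu$ implies
convergence for all. \qed

Part \emph{(a)} extends \cite[Prop.~3.4]{bgl}. For power-law tails, the
limit of $T^n_*\nu$ in the presence of several fixed points was studied in
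\cite{cmt}.

\section{First proofs}\label{sec-first}

In this section we assume only (C1). Put $g_n:=P^n1_J$ for $n\ge0$,
$g_n:=0$ for $n<0$, and $V_n:=n/L_n$. Since $r_m$ decreases to $0$ and
$L_n$ increases,
\begin{equation}\label{V}
  1\le V_n\nearrow\infty,\qquad V_{2n}\le2V_n,\qquad r_n\le1/V_n .
\end{equation}
By Lin's theorem \cite{lin}, exactness implies
\begin{equation}\label{lin}
  \|P^nv-\mu(v)g_n\|_1\to0\qquad\text{for all }v\in L^1 .
\end{equation}
By compactness this is uniform on the unit ball of $\B$. Taking $v=g_d$
gives $\|g_{n+d}-g_n\|_1\to0$ for each fixed $d$.

Let $\E$ be the space of sequences $\bv=(v_t)_{t\in\Z}$ in $\B$ with
$\|\bv\|:=\sum_t\|v_t\|<\infty$. We think of $v_t$ as mass that is due in
$J$ at time $t$, and also write
\[
  \|\bv\|_1:=\sum_t\|v_t\|_1,\qquad
  [\bv]:=\sum_t\|v_t-\mu(v_t)1_J\|\le C\|\bv\| .
\]
For $v\in\B$, let $\hat v$ be the sequence equal to $v$ at $t=0$ and to
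zero elsewhere. For $v=1_J$ we call it $\one$. Define
\[
  (S\bv)_t:=v_{t-1},\qquad (Q\bv)_t:=\sum_{s\ge1}R_sv_{t-s},\qquad
  A_N:=\frac1N\sum_{k=1}^NQ^k .
\]
The operator $Q$ commutes with $S$. It is the transfer operator of
$(x,t)\mapsto(T_Jx,t+\sigma(x))$, hence a contraction of
$L^1(J\times\Z)$. By (C1) it is bounded on $\E$ and
$\|Q^{k_0}\bv\|\le\frac12\|\bv\|+C\|\bv\|_1$. Iterating, we find
$\vartheta<1$ such that
\begin{equation}\label{ly}
  \|Q^k\bv\|\le C\vartheta^k\|\bv\|+C\|\bv\|_1\le C\|\bv\|
  \qquad(k\ge0).
\end{equation}

\begin{lemma}\label{lem-flat}
There are $\eps_N\to0$ such that $[A_N\bv]\le\eps_N\|\bv\|$ for all
$\bv\in\E$.
\end{lemma}

\proof Suppose that $\Psi$ is bounded and
$\Psi(x,t)=\Psi(T_Jx,t+\sigma(x))$. Let $H\ge0$ be the hitting time of $J$
and $\Psi_n(x):=\Psi(T^{H(x)}x,n+H(x))$, for $n\in\Z$. Then
$\Psi_n=\Psi_{n+1}\circ T$, so by exactness all the $\Psi_n$ equal the
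same constant. Thus $\Psi$ is constant. By the Hahn--Banach theorem,
$(I-Q)L^1$ is dense among the functions of integral zero on $J\times\Z$.
Hence $\|A_M\bv\|_1\to0$ for those functions, uniformly on
$L^1$-compact sets.

By (\ref{ly}), $\|A_N-A_NA_M\|\le CM/N$ and therefore
\[
  \|A_N\bv\|\le C(M/N)\|\bv\|+C\|A_M\bv\|_1 .
\]
Letting $N\to\infty$ and then $M\to\infty$, we get
\begin{equation}\label{strong}
  \sup_{\|v\|\le1}\|A_N(\hat v-\mu(v)\one)\|\to0,\qquad
  \|A_N(S-I)\one\|\to0 .
\end{equation}
By linearity and translation invariance, it remains to prove that
$[\by]\to0$, where $\by:=A_N\one$.

Let $P_J:=\sum_sR_s$, the transfer operator of $T_J$. Summing over $t$ in
the first limit of (\ref{strong}), we find $N_1$ such that
$\|N_1^{-1}\sum_{k=1}^{N_1}P_J^kv\|\le\frac12\|v\|$ whenever $\mu(v)=0$.
For such $v$ this gives $\|v\|\le C\|(I-P_J)v\|$. Since $P_J1_J=1_J$, we
obtain $[\by]\le C\|(I-P_J)\by\|$, where $P_J$ acts on each coordinate.
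Finally,
\[
  \|(I-P_J)\by\|\le\|(I-Q)\by\|+C\sum_sf_s\|(S^s-I)\by\| .
\]
The first term is $O(1/N)$. The second tends to zero by (\ref{strong}) and
dominated convergence. \qed

Let $u_j:=1_Jg_j$ and $\bar u_j:=\mu(u_j)$. Splitting orbits at their last
visit to $J$ gives the standard identity
\begin{equation}\label{last}
  g_n=\sum_{j=0}^nP^{n-j}(u_j1_{\{\sigma>n-j\}}).
\end{equation}
The next lemma contains the classical estimate of the expected number of
visits to $J$ (cf.\ \cite[\S3.8]{a}), and a property akin to the rational
weak mixing of \cite{a13}.

\begin{lemma}\label{lem-u}
One has
\[
  \sum_{j<n}\|u_j\|\le CV_n,\qquad V_n\le C\sum_{j<n}\bar u_j,\qquad
  \sum_{j<n}\|u_j-\bar u_j1_J\|=o(V_n).
\]
\end{lemma}

\proof Put $U_n:=\sum_{j<n}\bar u_j\ge1$, which diverges by
conservativity. We have $u_j=\sum_{i\ge0}(Q^i\one)_j$, a finite sum. Let
$\bu\in\E$ have coordinates $u_j$ for $0\le j<n$ and zero otherwise. On
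the coordinates $j<n$,
\[
  \bu=\sum_{i<k}Q^i\one+Q^k\bu .
\]
With $k=k_0$ this gives $\|\bu\|\le C+\frac12\|\bu\|+CU_n$, so
$\|\bu\|\le CU_n$. Averaging over $1\le k\le N$ gives
$[\bu]\le CN+C\eps_NU_n$, so $[\bu]=o(U_n)$.

It remains to compare $U_M$ with $V_M$. Integrating (\ref{last}) and
summing over $n<M$,
\[
  M=\sum_{j<M}\mu(u_j\min\{\sigma,M-j\})\le CU_ML_M .
\]
The same identity with $2M$ in place of $M$ gives
\[
  2M\ge\sum_{j<M}\mu(u_j\min\{\sigma,M\})\ge(U_M-o(U_M))L_M .
\]
Hence $U_M/V_M$ is bounded above and below. \qed

We now extract a scalar renewal process from the dynamics, by the
splitting idea of \cite{n,y}. For a finite measure $\alpha$ on $\N$, write
\[
  (\alpha*g)_n:=\sum_t\alpha_tg_{n-t},\qquad
  \langle\alpha\rangle_n:=\sum_t\min\{t,n\}\alpha_t .
\]
The mass of $(\alpha*g)_n$ is $\alpha([0,n])$. We have
$\alpha([n,\infty))\le\langle\alpha\rangle_n/n$, and
$\langle\cdot\rangle_n$ is subadditive under convolution of probabilities.

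\begin{lemma}\label{lem-p}
There are a probability $p$ on $\N$ and integers $t_0$ and
$0\le t(s)<t_0$, for $s\ge1$, such that, for all $n$,
\[
  (p*g)_n\le g_n,\qquad \langle p\rangle_n\le CL_n,\qquad
  p\ge\frac1{2t_0}\sum_sf_s\,\delta_{s+t(s)} .
\]
\end{lemma}

\proof For $\bv\ge0$ supported on $t\ge0$, let
$\Gamma_n\bv:=\sum_{t\le n}P^{n-t}v_t$ and
$\langle\bv\rangle_n:=\sum_t\min\{t,n\}\mu(v_t)$. Then
\[
  \Gamma_nQ\bv=\sum_{t\le n}P^{n-t}(v_t1_{\{\sigma\le n-t\}})
  \le\Gamma_n\bv,\qquad
  \langle Q\bv\rangle_n\le\langle\bv\rangle_n+\|\bv\|L_n .
\]
Fix $N$ with $(1+\|1_J\|)\eps_N\le\frac12$. Given $0\le v\in\B$, start
from $\bv^0:=\hat v$ and define recursively
\[
  c^l_t:=\operatorname*{ess\,inf}_J\,(A_N\bv^l)_t,\qquad
  v^{l+1}_t:=(A_N\bv^l)_t-c^l_t1_J\ge0 .
\]
The infimum of a function differs from its mean by at most the sup norm of
the centered function. Hence
$\|\bv^{l+1}\|\le(1+\|1_J\|)[A_N\bv^l]\le\frac12\|\bv^l\|$. Also,
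\[
  (c^l*g)_n+\Gamma_n\bv^{l+1}\le\Gamma_n\bv^l,\qquad
  \langle c^l\rangle_n+\langle\bv^{l+1}\rangle_n
  \le\langle\bv^l\rangle_n+C\|\bv^l\|L_n .
\]
Summing over $l$, and using that $A_N$ preserves the total mass, we see
that $\pi^v:=\sum_lc^l$ has mass $\mu(v)$ and satisfies
\[
  (\pi^v*g)_n\le P^nv,\qquad\langle\pi^v\rangle_n\le C\|v\|L_n .
\]

Let $\pi^s$ be this measure for $v=R_s1_J$, which has mass $f_s$ and norm
at most $Cf_s$. Set $p:=\sum_s\delta_s*\pi^s$. Then
$(p*g)_n\le\sum_{s\le n}P^{n-s}R_s1_J\le g_n$ and
$\langle p\rangle_n\le\sum_sf_s(\min\{s,n\}+CL_n)\le CL_n$. Finally,
$\pi^s([t_0,\infty))\le Cf_s/V_{t_0}\le f_s/2$ for a large $t_0$
independent of $s$. So $\pi^s$ has an atom of size at least $f_s/(2t_0)$
at some $t(s)<t_0$. \qed

\section{Proof of the criterion}\label{sec-crit}

Here we assume (C1)--(C3) and prove Theorem \ref{thm-crit}.

\subsection{Slow change of the densities}

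The following second-moment bound says that one atypical step can hide
among many typical ones.

\begin{lemma}\label{lem-hide}
If $\alpha,p$ are probabilities on $\N$ and $\alpha\le\Theta p$, then
\[
  \|\alpha*p^{*(k-1)}-p^{*k}\|_{\ell^1}\le\sqrt{\Theta/k}\qquad(k\ge1).
\]
\end{lemma}

\proof Let $Y_1,\dots,Y_k$ be independent with law $p$, and
$\psi:=d\alpha/dp$. By symmetry, $\alpha*p^{*(k-1)}$ is the law of
$Y_1+\dots+Y_k$ after the underlying probability is multiplied by
$D_k:=k^{-1}\sum_i\psi(Y_i)$. So the left-hand side is at most
$\mathbb{E}|D_k-1|$. Now $D_k$ has mean $1$ and variance at most
$\Theta/k$. \qed

We compare $1_J$ with the probability densities $G_D:=W_D/L_D$, which are
almost invariant. Indeed, $Pw_m=w_{m+1}+R_{m+1}1_J$ and
$w_0=\sum_sR_s1_J$, so $PW_D-W_D=w_D-\sum_{s>D}R_s1_J$. It follows that
\begin{equation}\label{almost}
  \|P^dG_D-G_D\|_1\le2d\,r_D/L_D\le2d/D .
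\end{equation}

\begin{lemma}\label{lem-many}
$\|P^nG_D-g_n\|_1\to0$ as $V_n/V_D\to\infty$.
\end{lemma}

\proof Note that $n\to\infty$. The part of $G_D$ whose next visit to $J$
occurs at time $t\ge1$ arrives there with density
\[
  e_t:=\frac1{L_D}\sum_{m<D}R_{m+t}1_J .
\]
The numbers $\pi_t:=\mu(e_t)$ form a probability. By (C1), (C2) and
(\ref{V}),
\[
  \|e_t\|\le C\pi_t,\qquad \pi_t\le CV_Df_t\quad(t\ge s_0),\qquad
  \pi((k,\infty))\le V_D\,r_k\le V_D/V_k .
\]
Let $\iota(t):=s+t(s)$, with $s=\max\{t,s_0\}$ and $t(s)$ as in Lemma
\ref{lem-p}, and let $\alpha:=\iota_*\pi$. Since $\sigma$ is unbounded,
(C2) forces $f_{s_0}>0$, so $\pi([1,s_0])\le1\le CV_Df_{s_0}$. Lemma
\ref{lem-p} then gives $\alpha\le CV_D\,p$. Moreover,
\[
  \|P^nG_D-(\alpha*g)_n\|_1\le2\pi((n/2,\infty))
  +\sum_{t\le n/2}\|P^{n-t}e_t-\pi_tg_{n-\iota(t)}\|_1 .
\]
The first term is $O(V_D/V_n)$. As $\iota(t)-t$ is bounded, (\ref{lin})
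and the remarks after it show that the $t$-th summand is $\pi_t\,o(1)$,
uniformly in $t\le n/2$. So we only have to compare $(\alpha*g)_n$ with
$g_n$.

Since $p*g\le g$, we have $\alpha*p^{*(k-1)}*g\le\alpha*g$ and
$p^{*k}*g\le g$. The $L^1$ distance between ordered functions is the
difference of their masses. Therefore, by Lemma \ref{lem-hide},
\begin{align*}
  \|(\alpha*g)_n-g_n\|_1
  &\le(\alpha*p^{*(k-1)})((n,\infty))
   +\|\alpha*p^{*(k-1)}-p^{*k}\|_{\ell^1}+p^{*k}((n,\infty))\\
  &\le C\sqrt{V_D/k}+2k\langle p\rangle_n/n
   \;\le\;C\sqrt{V_D/k}+Ck/V_n .
\end{align*}
The choice $k=\lceil\sqrt{V_DV_n}\,\rceil$ makes this tend to zero. \qed

\proofof{Theorem \ref{thm-crit}\emph{(a)}} Take a sequence of pairs
$(n,d)$ with $n/d\to\infty$, and let $D:=\lceil\sqrt{nd}\,\rceil$. Then
$D/d\to\infty$ and $n/D\to\infty$. Passing to subsequences, we may assume
that $V_n/V_D$ either diverges or stays bounded.

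In the first case, (\ref{almost}) and Lemma \ref{lem-many} give
\[
  \|g_{n+d}-g_n\|_1\le2\|P^nG_D-g_n\|_1+2d/D\to0 .
\]

In the second case we look for a time $m$ at which a recent visit to $J$
is unlikely. Let $\beta_m:=\sum_{m/2<j\le m}\|u_j\|r_{m-j}$. By Lemma
\ref{lem-u},
\[
  \sum_{m=D}^n\frac{\beta_m}m
  \le\sum_{D/2<j\le n}\|u_j\|\frac{L_j}j\le C\frac{V_n}{V_D}\le C .
\]
Since $\sum_{m=D}^n1/m\to\infty$, we can choose $m\in[D,n]$ so that
$\beta_m\to0$. Note that $m/d\to\infty$. For $e\in\{0,d\}$ put
\[
  g^{(e)}:=\sum_{j\le m/2}P^{m+e-j}(u_j1_{\{\sigma>m+e-j\}}).
\]
By (\ref{last}), $g_{m+d}\ge g^{(d)}$ and $\|g_m-g^{(0)}\|_1\le\beta_m$.
As $g_m$ and $g_{m+d}$ have the same mass,
\[
  \|g_{m+d}-g_m\|_1=2\|(g_m-g_{m+d})^+\|_1
  \le2\beta_m+2\|g^{(0)}-g^{(d)}\|_1 .
\]
Furthermore,
\begin{equation}\label{old}
  \|g^{(0)}-g^{(d)}\|_1\le\sum_{j\le m/2}\Big(\bar u_j
  \|w_{m-j+d}-w_{m-j}\|_1+2\|u_j-\bar u_j1_J\|\,r_{m-j}\Big).
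\end{equation}
Let $m/2\le l\le m$. By (C2), $f_s\le Cr_{\lfloor l/2\rfloor}/l$ for all
$s>l$. Together with (C3) and (\ref{V}), this yields
\[
  \|w_{l+d}-w_l\|_1=r_l-r_{l+d}+2\|(w_{l+d}-w_l)^+\|_1
  \le\frac{Cd/m+o(1)}{V_m} .
\]
Also $r_l\le C/V_m$. So (\ref{old}) tends to zero, by Lemma \ref{lem-u}.
Since $P$ is a contraction and $m\le n$, we conclude that
$\|g_{n+d}-g_n\|_1\le\|g_{m+d}-g_m\|_1\to0$. \qed

\subsection{The Tauberian argument}

\proofof{Theorem \ref{thm-crit}\emph{(b)}} We may assume that $c=0$ and
$|F|\le1$. Put
\[
  x_n:=\mu(Fg_n),\qquad z_m:=\mu(Fw_m),\qquad
  y_n:=\sum_{j\le n}\bar u_jz_{n-j}.
\]
By (\ref{lin}), we must show that $x_n\to0$ if and only if
$\sum_{m<M}z_m=o(L_M)$. From (\ref{last}) and Lemma \ref{lem-u},
\begin{equation}\label{xy}
  \sum_{n<M}|x_n-y_n|\le L_M\sum_{j<M}\|u_j-\bar u_j1_J\|=o(M).
\end{equation}

Suppose that $\sum_{m<M}z_m=o(L_M)$. As $L_M\nearrow\infty$,
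\[
  \Big|\sum_{n<M}y_n\Big|\le\sum_{j<M}\bar u_j\cdot
  \max_{k\le M}\Big|\sum_{m<k}z_m\Big|=o(V_ML_M)=o(M).
\]
So $\sum_{n<M}x_n=o(M)$. We can then choose integers $1\le d_n=o(n)$,
large enough that $\sum_{d<d_n}x_{n+d}=o(d_n)$. By part \emph{(a)},
\[
  |x_n|\le o(1)+\max_{d<d_n}\|g_{n+d}-g_n\|_1\to0 .
\]

Conversely, suppose that $x_n\to0$. By (\ref{xy}),
$\sum_{n<M}y_n=o(M)$, whence $\sum_ny_ne^{-sn/M}=o(M)$ for every $s>0$.
This series is the product of $\sum_mz_me^{-sm/M}$ and
$\sum_j\bar u_je^{-sj/M}$, and the latter is at least $e^{-s}V_M/C$.
Setting $\zeta_M(x):=L_M^{-1}\sum_{m<Mx}z_m$, we get
\[
  s\int_0^\infty\zeta_M(x)e^{-sx}\,dx=\frac1{L_M}\sum_mz_me^{-sm/M}\to0 .
\]
Since $|z_m|\le r_m$, we have $|\zeta_M(x)|\le2+x$. For $0<\delta\le1$ and
$m\ge\delta M$ we have $r_m\le L_M/(\delta M)$, so
$|\zeta_M(x)-\zeta_M(x')|\le(|x-x'|+1/M)/\delta$ for $x,x'\ge\delta$. Thus
every subsequence of $(\zeta_M)$ has a further subsequence that converges
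locally uniformly on $\R^+$ to a continuous function. The limit has zero
Laplace transform, so it vanishes. In particular $\zeta_M(1)\to0$. \qed

\section{Proof of (GLM2)}\label{sec-glm}

We first verify (C1) by the variation estimate of Rychlik \cite{r}. The
density of $\mu$ is denoted by $h$.

\begin{lemma}\label{lem-bv}
Let $J$ be a finite union of bounded intervals. Suppose that $J$ is
partitioned into intervals $a$ on which $\sigma$ is constant and $T_J$ is
a $C^1$ diffeomorphism, with $|T_J'|\ge\Lambda>1$ and
$\var_a\log|T_J'|\le K_1$, and that there are finitely many images $T_Ja$.
If $h|_J$ has bounded variation and is bounded away from zero, then
{\rm(C1)} holds.
\end{lemma}

\proof An interval cuts at most two elements of the partition, so by
induction each $T_J^k$ has finitely many images. An inverse branch
$\psi:T_J^ka\to a$ of $T_J^k$ therefore satisfies
$\var\log|\psi'|\le kK_1$ and $\sup|\psi'|\le\min\{\Lambda^{-k},C_k|a|\}$.
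Writing $\var$ for the essential variation on $\R$, we have
\begin{equation}\label{var}
\begin{split}
  \var\big((v\circ\psi)|\psi'|1_{T_J^ka}\big)
  &\le\sup|\psi'|\,\big(\var_av+(2+kK_1)\sup\nolimits_a|v|\big)\\
  &\le(3+kK_1)\Big(\Lambda^{-k}\var_av+C_k\int_a|v|\,dx\Big).
\end{split}
\end{equation}
Let $\B$ consist of the functions of bounded variation on $J$, with norm
$\|v\|:=C\var(hv)$, where $C$ is so large that $\|v\|_\infty\le\|v\|$.
Compactness is Helly's theorem. Apply (\ref{var}) to $hv$. For $k=1$, the
first line summed over $a\subset\{\sigma=s\}$ gives
$\|R_sv\|\le Cf_s\|v\|$. The second line summed over all $a$ gives the
other inequality of (C1), once $(3+kK_1)\Lambda^{-k}\le\frac12$. \qed

\subsection{Case of the half-line}

\proofof{Theorem \ref{thm-rp} and of Proposition \ref{prop-ver} for these
maps} Let $J:=(0,a_1)$, $d\mu:=dx/a_1$ and $\phi_j:=\tau_j^{-1}$. By (B4),
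$\phi_0(x)>x$ and $\phi_0'$ increases to $1$. The inverse branches of
$T_J$ are the maps $\psi=\phi_j\circ\phi_0^k$ on $J$, with $j\ge1$ and
$k\ge0$. The intervals $\phi_0^lJ$ are disjoint and have length at most
$a_1$, and (B3) says that $|\phi_j''/\phi_j'|\le K$. Hence
$|\psi'|\le1/\Lambda$ and $\var\log|\psi'|\le Ka_1+\log\tau_0'(a_1)$.
Lemma \ref{lem-bv} gives (C1).

By (B5), $P1_J=1-\phi_0'$. So, for $m\ge0$, the function $w_{m+1}$
vanishes on $J$ and equals $(\phi_0^m)'\,(1-\phi_0')\circ\phi_0^m$ on
$I_0$. Both factors decrease in $m$, which proves (C3). For $s\ge2$ we
then have $f_s=\|w_{s-1}-w_s\|_1$. Since
$w_s-w_{s+1}=1_{I_0}P(w_{s-1}-w_s)$, it follows that $f_{s+1}\le f_s$,
which proves (C2).

Finally, $W_{M+1}$ equals $1$ on $J$ and $1-(\phi_0^M)'$ on $I_0$, so it
is a decreasing function on $\R^+$. We slice it horizontally, as in
\cite[\S5]{bgl}. If $\avg(F)=0$, for each $\eps>0$ there is $C_\eps$ such
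that $|\int_0^aF\,dx|\le C_\eps+\eps a$ for all $a$. Integrating over the
level sets $\{W_{M+1}>s\}$, $0<s<1$, we get
\[
  \Big|\int FW_{M+1}\,dx\Big|\le C_\eps+\eps\int W_{M+1}\,dx .
\]
This is (\ref{crit}) with $c=0$, and the general case follows by
subtracting a constant from $F$. \qed

\subsection{Case of the unit interval}

Assume (N1)--(N3). Fix a cusp $Z$ and drop its index. Let $\phi:TZ\to Z$
be the inverse branch and $B_0:=TZ\setminus Z$, so that $B_k=\phi^kB_0$.
The lengths $|B_k|$ decrease. Since $|\phi''/\phi'|\le K$,
\begin{equation}\label{dist}
  \left|\log\frac{(\phi^m)'(x)}{(\phi^m)'(x')}\right|
  \le K\sum_{l\ge k}|B_l|\qquad(x,x'\in B_k,\ k,m\ge0).
\end{equation}
An inverse branch of $T_J$ is either an inverse branch $\phi_j$ of $T|_J$,
restricted to a subinterval of $J$, or a map $\psi=\phi_j\circ\phi^k$ on a
subinterval of some $B_0$. By (\ref{dist}),
\begin{equation}\label{adler}
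  |\psi''/\psi'|\le K\sum_{l=0}^k(\phi^l)'\le C\sum_l|B_l|\le C .
\end{equation}
The domain of $\psi$ is all of $B_0$ unless $B_k$ contains an endpoint of
$TI_j$. So $T_J$ has finitely many images, $|T_J''|/|T_J'|^2$ is bounded,
and $|T_J'|\ge\Lambda$.

Now assume (N4) too, so that $T_J$ is conservative and ergodic for the
Lebesgue measure. We use the following theorem of Rychlik and Zweim\"uller
\cite{r,z}: a conservative ergodic piecewise $C^2$ map of a finite union
of intervals, with the three properties just listed, has an invariant
probability density $h$ that is of bounded variation and bounded away from
zero. The usual inducing formula extends $h\,dx$ to the invariant measure
$\mu$, which is equivalent to the Lebesgue measure by (N4).

\medskip

\proofof{Proposition \ref{prop-ver} under {\rm(N1)--(N4)}} Let $\rho$ be
the Lebesgue density of $T_*(\mu|_J)$. An orbit can leave a cusp only
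through $J$. Hence, on $Z$,
\begin{equation}\label{w}
  hw_{m+1}=(\rho\circ\phi^m)(\phi^m)',\qquad
  h=\sum_{m\ge0}(\rho\circ\phi^m)(\phi^m)' .
\end{equation}
The first line of (\ref{var}), applied to the branches of $T|_J$, shows
that $\rho$ has bounded variation. So it has a limit $\rho(\xi)$ at $\xi$
from within $Z$. As $h>0$, (\ref{w}) shows that $TJ$ accumulates at $\xi$
from within $Z$. By (N2), a single $TI_j$, with $I_j\subset J$, contains a
neighborhood of $\xi$ in $Z$. There
$\rho\ge\inf_Jh\cdot\inf|\phi_j'|>0$. Thus $\rho(\xi)>0$, and
\begin{equation}\label{cells}
  \gamma_k:=\int_{B_k}\rho\,dx\sim\rho(\xi)|B_k|,\qquad
  \int_{B_k}w_{m+1}\,d\mu=\gamma_{k+m},\qquad
  b_k:=\mu(B_k)=\sum_{l\ge k}\gamma_l
\end{equation}
for $k\ge1$. Let $\ell_k:=|\phi^kZ|$. Since $\phi'$ is Lipschitz and
$\phi'(\xi)=1$, we have $1-\ell_{k+1}/\ell_k\le C\ell_k$. As
$\ell_k\to0$, this forces $\sum_k\ell_k=\infty$. Now
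$b_k\sim\rho(\xi)\ell_{k-1}$, so $\mu(Z)=\infty$.

Condition (C1) follows from Lemma \ref{lem-bv}. For $s\ge2$, $f_s$ is the
sum of $\gamma_{s-1}$ over the cusps, so (C2) follows from (\ref{cells})
and the monotonicity of $|B_k|$. Lastly, the functions
$\rho(\xi)(\phi^m)'$ decrease in $m$, and by (\ref{w})
\[
  \int_Z|hw_{m+1}-\rho(\xi)(\phi^m)'|\,dx
  =\int_{\phi^mZ}|\rho-\rho(\xi)|\,dx=o(r_{m+1}).
\]
This proves (C3). \qed

By (\ref{cells}), $\int_{B_k}W_{M+1}\,d\mu=b_k-b_{k+M}$. Summing over $k$,
\begin{equation}\label{mass}
  \int_ZW_{M+1}\,d\mu=\mu(Z\cap X_M),\qquad L_{M+1}=\mu(X_M).
\end{equation}
Unlike on the half-line, $W_M$ need not be monotonic. We replace the
slicing argument with the following lemma, proved in Appendix
\ref{app-tech}.

\begin{lemma}\label{lem-seq}
Let $(b_k)_{k\ge1}$ be positive, convex and decreasing to zero, with
$\Sigma_M:=\sum_{k\le M}b_k\to\infty$. If $(F_k)$ is bounded and
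$\sum_{k\le M}F_kb_k=o(\Sigma_M)$, then
\[
  \sum_{k\ge1}F_k(b_k-b_{k+M})=o(\Sigma_M).
\]
\end{lemma}

\proofof{Theorem \ref{thm-n}} Consider a nonempty family of cusps such
that, with indices restricted to the family, $|B_k^i|/\sum_j|B_k^j|$
converges for each $i$. Call their union $Y$. We claim that, for
$F\in L^\infty$,
\begin{equation}\label{claim}
  \int_{Y\cap X_M}F\,d\mu=o(\mu(Y\cap X_M))\quad\Longrightarrow\quad
  \int_YFW_{M+1}\,d\mu=o(\mu(Y\cap X_M)).
\end{equation}
Let $\tilde b_k:=\sum_i\rho(\xi_i)\sum_{l\ge k}|B_l^i|$, a convex
decreasing sequence, and $\Sigma_M:=\sum_{k\le M}\tilde b_k$. By
(\ref{cells}) there are $c_i\ge0$, with sum $1$, such that
$\gamma_k^i=(c_i+o(1))(\tilde b_k-\tilde b_{k+1})$. Hence, as $k\to\infty$
and uniformly in $M$,
\[
  b_k^i=(c_i+o(1))\tilde b_k,\qquad
  b_k^i-b^i_{k+M}=(c_i+o(1))(\tilde b_k-\tilde b_{k+M}).
\]
In particular $\Sigma_M\sim\mu(Y\cap X_M)$. Let $F_k^i$ be the
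$\mu$-average of $F$ on $B_k^i$, and $F_k:=\sum_ic_iF_k^i$. The hypothesis
in (\ref{claim}) becomes $\sum_{k\le M}F_k\tilde b_k=o(\Sigma_M)$.

By (\ref{dist}) and (\ref{w}), $hw_{m+1}=(1+o(1))\gamma^i_{k+m}/|B_k^i|$
on $B_k^i$, as $k\to\infty$, uniformly in $m$. Therefore
$W_{M+1}=(1+o(1))(b^i_k-b^i_{k+M})/b^i_k$ there, uniformly in $M$, and
\[
  \sum_i\int_{B_k^i}FW_{M+1}\,d\mu=(F_k+o(1))(\tilde b_k-\tilde b_{k+M}).
\]
Since $\sum_k(\tilde b_k-\tilde b_{k+M})=\Sigma_M\to\infty$, the errors
add up to $o(\Sigma_M)$. Lemma \ref{lem-seq} now proves (\ref{claim}).

For \emph{(b)}, apply (\ref{claim}) to $F-\avg(F)$ and the family of all
cusps. For \emph{(a)}, apply it to each single cusp $Z_i$ and to
$F-\overline F_i$, where $\overline F_i$ is the average of $F$ on $Z_i$.
By (\ref{mass}), this gives
\[
  \mu(FW_{M+1})=\sum_i\overline F_i\,\mu(Z_i\cap X_M)+o(L_{M+1})
  =\mu(F1_{X_M})+o(L_{M+1}).
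\]
In both cases (\ref{crit}) holds with $c=\avg(F)$, and Theorem
\ref{thm-crit}\emph{(b)} applies. \qed

\proofof{Theorem \ref{thm-ui}} The map satisfies (N1)--(N3) with the
single cusp $I_0$. By (\ref{adler}) and Lemma \ref{lem-exact} below, it
satisfies (N4) too, so Proposition \ref{prop-ver} holds for it. The sets
$X_M$ are intervals $[a,1)$, with $a\to0$. So a global observable in the
sense of (\ref{avg}) is global in the sense of Theorem \ref{thm-n}, with
the same average, and part \emph{(b)} of that theorem applies. \qed

\appendix

\section{Appendix: Proofs of technical results}\label{app-tech}

\subsection{Exactness}

The following lemma is standard. We argue as in \cite[App.~A]{bgl}.

\begin{lemma}\label{lem-exact}
Let $T$ be a piecewise $C^2$ nonsingular map of $(0,1)$, and $J$ an
interval that almost every orbit enters, with $TJ=(0,1)$. Suppose that all
branches of $T_J$ are onto $J$, and that $\sigma$ is constant on each and
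equals $1$ on one of them. If $|T_J'|\ge\Lambda>1$ and
$|T_J''|\le K_1|T_J'|^2$, then $T$ is conservative and exact. Also,
$h|_J$ lies between positive constants depending only on $\Lambda$, $K_1$
and $|J|$.
\end{lemma}

\proof The iterates of $T_J$ have uniformly bounded distortion, and $T_J$
preserves a probability density with the stated bounds \cite[Ch.~4]{a}.
Inducing yields an invariant measure equivalent to the Lebesgue measure.
Since almost every orbit enters $J$, $T$ is conservative.

Let $|A|>0$. Some image of $A$ has a density point in $J$ at which all
iterates of $T_J$ are defined. By bounded distortion, for each $\eps>0$
there is $n$ with $|J\setminus T^nA|<\eps$. So an invariant set of
positive measure contains $J$, and $T$ is ergodic. The branch with
$\sigma=1$ gives $|J\setminus T^{n+1}A|\le C\eps$, whence
$|T^nA\cap T^{n+1}A|>0$ for small $\eps$. By \cite{mn}, an ergodic
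nonsingular map for which every set of positive measure has this property,
for some $n$, is exact. \qed

\subsection{Proof of Lemma \ref{lem-seq}}

Assume $|F_k|\le1$. Put $\beta:=\Sigma_M/M\ge b_M$ and
$d_k:=b_k-b_{k+M}$. The sequence $(d_k)$ decreases, by convexity, and its
sum is $\Sigma_M$. Let $E_k:=\max_{l\le k}|\sum_{i\le l}F_ib_i|$ and
$\eta_M:=\sup_{k\ge M}E_k/\Sigma_k$. Then $\eta_M\to0$ and, for all $k$,
\[
  E_k\le\eta_M\Sigma_{k+M}\le\eta_M\beta(M+k).
\]
Fix $\lambda>1$. Let $k_1$ be the number of indices with
$b_k>\lambda\beta$, and $k_2$ the number with $b_k>\beta/\lambda$. Then
$k_1\le M/\lambda$, and
\[
  \Big|\sum_{k\le k_1}F_kd_k\Big|\le E_M+k_1\beta
  \le(\eta_M+1/\lambda)\Sigma_M,\qquad
  \sum_{k>k_2}d_k=\sum_{k=k_2+1}^{k_2+M}b_k\le\Sigma_M/\lambda .
\]
Let $k_1<k\le k_2$. Since $1/b_i$ increases, Abel's inequality gives
\[
  \Big|\sum_{k_1<i\le k}F_i\Big|\le2E_k/b_k\le2\lambda\eta_M(M+k).
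\]
Summing by parts against the decreasing sequence $(d_k)$, and using
$d_{k_1+1}\le\lambda\beta$,
\[
  \Big|\sum_{k_1<k\le k_2}F_kd_k\Big|
  \le2\lambda\eta_M\big((M+k_1)d_{k_1+1}+\Sigma_M\big)
  \le2\lambda(2\lambda+1)\eta_M\Sigma_M .
\]
Now let $M\to\infty$ and then $\lambda\to\infty$. \qed

\section{Appendix: Two counterexamples}\label{app-ex}

\subsection{Proof of Proposition \ref{prop-ex}\emph{(a)}}

The idea is to place near $0$ a sequence of points that are almost fixed.
Let $\omega:\R\to[0,1]$ be smooth, supported in $[\frac34,\frac32]$, and
equal to $1$ exactly at $1$. Put $c_i:=4^{-i}$, $J:=(\frac12,1)$,
$\tau_1(x):=2x-1$ and
\[
  \tau_0(x):=x+\tfrac12e^{2-1/x}
  \Big(1-\sum_{i\ge i_0}(1-\eps_i)\,\omega(x/c_i)\Big),
  \qquad 0<\eps_i\le1 .
\]
This function is $C^\infty$ on $[0,\frac12]$, with $C^2$ norm bounded
independently of $(\eps_i)$. For large $i_0$ we have
$\tau_0'\ge\max\{1-\eta,\frac12\}$. The estimates (\ref{dist}) and
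(\ref{adler}) did not use $\tau_0'\ge1$, so they hold with uniform
constants. If $B_k\subset[2c_{i_0},1)$, then $(\phi_0^k)'\le1$ on $J$.
Otherwise $|B_k|\le4c_{i_0}$, and the same bound follows from (\ref{dist})
when $i_0$ is large. So $T_J'\ge2$, and Lemma \ref{lem-exact} applies with
uniform constants. By invariance,
$\mu([x,\tau_0x))=\mu(\phi_1(0,\tau_0x))$, whence
\begin{equation}\label{fund}
  x/C\le\mu([x,\tau_0x))\le1\qquad(0<x\le\tfrac12).
\end{equation}

We choose the $\eps_i$ one after the other. Let $y_i\in[2c_i,4c_i)$ be the
smallest of the points $\phi_0^k(\frac12)$ that is at least $2c_i$. For
$x\in J$, let $\theta_i(x)$ be the time of first entry into $(0,y_i)$.
This entry occurs directly from $\phi_1(0,y_i)$, which is a union of
branches of $T_J$. By bounded distortion, the set of $x\in J$ with
$T^{\theta_i}x\in(\frac12c_i,\frac34c_i)$ has Lebesgue measure at least
$2\kappa$, for some $\kappa>0$ independent of $i$ and of the parameters.
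Choose $n_i\ge i$ so that the part of this set where $\theta_i\le n_i$ has
measure at least $\kappa$. These choices involve only the $\eps_j$ with
$j<i$.

If $\eps_i$ were $0$, then $c_i$ would be fixed. So there is $d_i<c_i$
such that $\tau_0^{n_i}(\frac34c_i)<d_i$ for all small $\eps_i$. With
$K_i:=(\frac12c_i,d_i)$, we then have
\begin{equation}\label{hit}
  |J\cap T^{-n_i}K_i|\ge\kappa .
\end{equation}
As $\eps_i\to0$, the number of steps needed to cross $K_i$ stays bounded,
while the number needed to cross $(d_i,c_i)$ diverges. By (\ref{fund}), we
can fix $\eps_i$ so that
\[
  \mu((d_i,c_i))\ge i\sum_{j\le i}\mu(K_j),
\]
whatever the later parameters are. Then $\mu$ is infinite, and the
indicator $F$ of $\bigcup_iK_i$ has $\avg(F)=0$. But (\ref{hit})
contradicts (\ref{glm}) for $g=1_J/h$. \qed

\subsection{Proof of Proposition \ref{prop-ex}\emph{(b)}}

Let $J:=(\frac13,\frac23)$ and $Tx:=3x-1$ on $J$. Let $T$ map
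$Z_1:=(0,\frac13)$ onto $(0,\frac23)$ and $Z_2:=(\frac23,1)$ onto
$(\frac13,1)$ by $C^2$ branches, with derivative larger than $1$ except at
$\xi_1=0$ and $\xi_2=1$. We require that, in terms of the distance from
$\xi_i$, the inverse branch be $\chi_i(s)\mapsto\chi_i(s+1)$ for large
$s$, where
\[
  \chi_1(s):=s^{-1/2},\qquad\chi_2(s):=s^{-1/2}(1+\eps\sin\log s).
\]
This is possible for small $\eps>0$. Indeed $\chi_i$ is then decreasing
and convex, so $\phi'=\chi_i'(s+1)/\chi_i'(s)$ lies in $(0,1)$ and tends
to $1$, while $\phi''=O(s^{-1/2})$. Conditions (N1)--(N3) hold, and Lemma
\ref{lem-exact} gives (N4). By (\ref{cells}),
$b_k^i\sim\rho(\xi_i)\chi_i(k)$, so $L_M$ is of order $\sqrt M$.

Let $M_l:=\lfloor e^{2\pi l^2}\rfloor$, for $l\ge1$. Define
$F:=(-1)^{i+1}k^{-1/2}/b_k^i$ on $B_k^i$ when $k$ belongs to one of the
blocks $[M_l,2M_l]$, and $F:=0$ elsewhere. Then $F$ is bounded and
$\mu(F1_{X_M})=0$ for all $M$, so $\avg(F)=0$.

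Take $M=M_l$. The blocks before the $l$-th contribute
$O(\sqrt{M_{l-1}})$ to $\mu(FW_{M+1})$, and those after it contribute
$O(M_l/\sqrt{M_{l+1}})$. Both terms are $o(\sqrt M)$. The $l$-th block
contributes
\[
  \sum_{k=M}^{2M}\frac1{\sqrt k}
  \left(\frac{b^2_{k+M}}{b^2_k}-\frac{b^1_{k+M}}{b^1_k}\right)
  \sim\sqrt M\int_1^2
  \left(\frac{1+\eps\sin\log(y+1)}{1+\eps\sin\log y}-1\right)
  \frac{dy}{\sqrt{y+1}} .
\]
The integral is positive, because the sine increases on $[0,\log3]$. So
(\ref{crit}) fails for $c=0$, and by Theorem \ref{thm-crit}\emph{(b)} the
map is not \textbf{(GLM2)}. \qed

\end{document}
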